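\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Ar}{\mathrm{Ar}}

\begin{document}

\title{Canonical gravity with fermions and both parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real SU(2) formulation of gravity with fermions can be made covariant under orientation reversing diffeomorphisms or under improper Lorentz rotations. We show that no choice of SU(2) variables is covariant under both, and we find the least that must be added. Suppose the metric is a covariant function of a connection, its momentum and scalar fields, and flat space has a representative symmetric under all Euclidean motions. Then the gauge algebra has dimension at least six, with equality only for $\so(4)$, $\so(3,1)$ and $\mathfrak{iso}(3)$, and at least six additional constraints are needed. An explicit Pin(4) formulation with a Dirac fermion attains both bounds. For local changes of variables, an index shows that additional constraints are needed near every mirror symmetric initial datum, for any gauge group and any Yang-Mills matter. In the SU(2) loop quantization, no unitary operator preserves areas and reverses the orientation of the triad.
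\end{abstract}

\maketitle

\section{Introduction}

The canonical description of Dirac fields coupled to tetrad gravity goes back to Kibble and to Nelson and Teitelboim \cite{Tetrad}. Its version in the real SU(2) variables of Barbero and Immirzi \cite{Barbero} was loop quantized by Thiemann \cite{QSD}. Perez and Rovelli, and Freidel, Minic and Takeuchi, found that the Barbero-Immirzi parameter $\gamma$ enters the four fermion interaction when it is introduced through the Holst term \cite{Holst}. Mercuri cancelled this dependence with non-minimal couplings \cite{Mercuri}, and Date, Kaul and Sengupta removed it by using the Nieh-Yan term instead \cite{DKS}. Date then completed the constraint analysis of that action with a Dirac fermion \cite{Date}. More recent analyses allow general couplings or dispense with the time gauge \cite{Romero,Duque,Thiemann26}.

Parity has remained a difficulty. Date distinguished orientation reversal of the manifold from {\em Lorentz parity}, an improper rotation of the internal frame. He found that the canonical framework respects one or the other, according to whether its variables include the sign of $\det e$, and he left open which choice is appropriate. Bojowald and Das had observed that parity is not manifest in the loop quantization \cite{BojowaldDas}. Rovelli and Wilson-Ewing studied the corresponding signs in the covariant theory \cite{RWE}, and Duque examined C, P and T without gauge fixing \cite{Duque}. These works take the variables as given and ask how they transform. They do not decide whether variables with both covariances exist, or what such variables would require.

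We answer both questions. A formulation with both parities needs a gauge algebra of dimension at least six, and only three algebras attain this. The proof assumes neither locality nor continuity of the change of variables. It follows that at least six constraints must be added to the usual ones. For local changes of variables, a second obstruction excludes formulations without additional constraints near any mirror symmetric data. We also show that the missing parity cannot be recovered as a unitary operator in the SU(2) quantum theory.

The bounds are attained by two SU(2) connections with parameters $\pm\gamma$. The underlying phase space is the SO(4) one of Bodendorfer, Thiemann and Thurn, who introduced it to reach higher dimensions and also coupled fermions to it \cite{BTT,BTTIV}. We write it in chiral components and extend its gauge group by Lorentz parity. The main new results are the three obstructions, which show in particular that this construction is minimal.

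Section \ref{Ham} gives the doubled formulation for pure gravity and section \ref{Fermion} adds the fermion. Section \ref{Algebra} shows that the constraints are first class. Section \ref{Parity} establishes the two invariances and proves the obstructions. Section \ref{Summary} contains concluding remarks. The appendix fixes conventions and constructs the index.

\section{The doubled Hamiltonian formulation}\label{Ham}

Consider the Hilbert-Palatini action with the Nieh-Yan term and a minimally coupled Dirac field on $\mathbb{R}\times\Sigma$. The Nieh-Yan term is exact, and the Lorentz connection can be eliminated by its own field equation. In the time gauge one then obtains a first class system of triads and spinors in which $\gamma$ does not appear \cite{Tetrad,BTTIV}. We take this system as our starting point. The manifold $\Sigma$ is connected and orientable, and is either closed or equipped with fall-off conditions that allow integration by parts. Dots and crosses denote products of internal vectors.

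\subsection{Pure gravity}

Let $e_a$ be the co-triad, $V^a$ its inverse and $q_{ab}=e_a\cdot e_b$. Put $E^a=\sqrt q\,V^a$, with $\sqrt q>0$ for either orientation of the triad. The symplectic potential, the rotation constraint and the Hamiltonian constraint are
\begin{equation}\label{TriadSystem}
\theta_0=\frac1\kappa\int E^a\cdot\delta K_a ,\qquad
{\cal G}_0=\frac1\kappa K_a\times E^a ,\qquad
{\cal H}_0=\frac{\sqrt q}{2\kappa}\left(k_{ab}k^{ab}-k^2-{\cal R}(q)\right),
\end{equation}
where $k_{ab}:=K_{(a}\cdot e_{b)}$ and ${\cal R}$ is the scalar curvature. This system is invariant under pull-back by all diffeomorphisms, including those that reverse orientation. It is also invariant under Lorentz parity, $(E,K)\to(-E,-K)$.

We say that a transformation acts {\em geometrically} on a connection if it acts by a pull-back and a gauge transformation, so that holonomies go to holonomies. All diffeomorphisms act geometrically on $A=\Gamma(E)+\gamma K$, but Lorentz parity sends it to $2\Gamma-A$. Multiplying $K$ and $E$ by $\sgn\det e$ transfers this defect to orientation reversal. These are the two options of \cite{Date}. In both, the troublesome map exchanges $\Gamma+\gamma K$ with $\Gamma-\gamma K$, which suggests keeping both connections.

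Fix a real $\gamma\neq0$. Let $A^\pm_a$ be two independent SU(2) connections with momenta $P^a_\pm$, and define
\begin{equation}\label{Defs}
E^a_\pm:=\pm2\kappa\gamma P^a_\pm ,\qquad
K^\pm_a:=\pm\gamma^{-1}\left(A^\pm_a-\Gamma_a(E_\pm)\right).
\end{equation}
We work on the open set $\det E_+\det E_->0$. Each pair $(E_\pm,K^\pm)$ defines its own $e^\pm$, $V_\pm$, $q^\pm$ and $k^\pm$. By the identities (\ref{GammaIds}) of the appendix,
\begin{align}
\theta&:=\sum_\pm\int P^a_\pm\cdot\delta A^\pm_a=\frac1{2\kappa}\sum_\pm\int E^a_\pm\cdot\delta K^\pm_a ,\label{Theta}\\
{\cal G}_\pm&:=\partial_aP^a_\pm+A^\pm_a\times P^a_\pm=\frac1{2\kappa}K^\pm_a\times E^a_\pm .
\end{align}
Besides the two Gauss constraints we impose six constraints which equate the two metrics,
\begin{equation}\label{C}
C^{ab}:=P^a_+\cdot P^b_+-P^a_-\cdot P^b_-\approx0 .
\end{equation}
These are the simplicity constraints of \cite{BTT}. They commute with each other and with ${\cal G}_\pm$.

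Write $E^a_+=ME^a_-$, and let $R\in SO(3)$ be the rotation in the polar decomposition of the matrix $M$. Then $C=0$ holds exactly when $M=R$. We restrict to configurations for which $R$ has a continuous lift $u:\Sigma\to SU(2)$, and we count the choice between $u$ and $-u$ as part of the configuration. This adds no local degree of freedom. Under gauge transformations, $u\to g_+ug_-^{-1}$.

\subsection{Elimination of the additional constraints}\label{Reduction}

The flow of $C[\mu]:=\int\mu_{ab}C^{ab}$ fixes $P_\pm$ and $u$, and gives
\begin{equation}\label{Flow}
\delta K^\pm_a=\pm\frac{\mu_{ab}E^b_\pm}{\kappa\gamma^2},\qquad
\delta k^\pm_{ab}=\pm\frac{\sqrt{q^\pm}\,\mu_{ab}}{\kappa\gamma^2}.
\end{equation}
Consider the surface $C=0={\cal G}_-$. Exactly one gauge transformation in the second SU(2) sets $u=1$, namely $g_-=u$. The potential $\theta$ is gauge invariant, and on this surface it vanishes along the orbits of the second SU(2). We may therefore evaluate it at $u=1$, where $E_+=E_-=:E$. With
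\[
K:=\tfrac12(K^++K^-),\qquad\Delta:=\tfrac12(K^+-K^-),
\]
equation (\ref{Theta}) becomes $\theta=\theta_0$, and ${\cal G}_++{\cal G}_-={\cal G}_0$.

It remains to remove $\Delta$. The equation ${\cal G}_-=0$ reads $\Delta_a\times E^a=K_a\times E^a$, which determines the antisymmetric part of $\Delta_a\cdot e_b$. The flow (\ref{Flow}) shifts the symmetric part arbitrarily and leaves $K$ fixed. Hence reduction by $C$ and ${\cal G}_-$ gives exactly the phase space (\ref{TriadSystem}). The reduction map is
\begin{equation}\label{Rho}
E^a=E^a_+,\qquad K_a=\tfrac12\left(K^+_a+RK^-_a\right).
\end{equation}
On $C=0$, the ADM data of (\ref{Rho}) are
\begin{equation}\label{qk}
q_{ab}=\tfrac12\left(q^+_{ab}+q^-_{ab}\right),\qquad k_{ab}=\tfrac12\left(k^+_{ab}+k^-_{ab}\right).
\end{equation}
We use (\ref{qk}) as the definition of $q$ and $k$ on the whole doubled phase space.

\section{Inclusion of the Dirac fermion}\label{Fermion}

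Split the half-density Dirac spinor into Weyl components $\psi_\pm$, and put
\[
T^i_a[\psi]:=-\frac i2\left(\psi^\dagger\sigma^i\nabla_a\psi-(\nabla_a\psi)^\dagger\sigma^i\psi\right),\qquad
\nabla_a:=\partial_a+\Gamma_a\cdot\tau .
\]
In triad variables the fermion adds $\sum_\pm\frac i2\int(\psi_\pm^\dagger\delta\psi_\pm-\delta\psi_\pm^\dagger\psi_\pm)$ to $\theta_0$ and $\frac12\sum_\pm\psi_\pm^\dagger\sigma\psi_\pm$ to ${\cal G}_0$. Up to multiples of ${\cal G}_0$, it adds
\begin{equation}\label{DiracH}
V^a\cdot\left(T_a[\psi_+]-T_a[\psi_-]\right)+\sqrt q\;{\cal U}\big(q^{-1/4}\psi_+,\,q^{-1/4}\psi_-\big)
\end{equation}
to ${\cal H}_0$ \cite{Tetrad,BTTIV}. For our action, ${\cal U}$ is the Einstein-Cartan contact term, proportional to $\kappa$ times the square of the axial current. Its form will not matter. We allow any Lorentz invariant polynomial that is symmetric under $\psi_+\leftrightarrow\psi_-$, so a mass term may be included. Lorentz parity now also exchanges $\psi_+$ and $\psi_-$.

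In the doubled formulation, let $\psi_+$ be a doublet of the first SU(2) and $\psi_-$ a doublet of the second. Let $T^\pm$ be built with $\Gamma(E_\pm)$. The complete system is
\begin{align}
\theta&=\sum_\pm\int\Big[P^a_\pm\cdot\delta A^\pm_a+\frac i2\big(\psi^\dagger_\pm\delta\psi_\pm-\delta\psi^\dagger_\pm\psi_\pm\big)\Big],\label{F1}\\
{\cal G}_\pm&=\partial_aP^a_\pm+A^\pm_a\times P^a_\pm+\tfrac12\psi^\dagger_\pm\sigma\psi_\pm ,\qquad
C^{ab}=P^a_+\cdot P^b_+-P^a_-\cdot P^b_- ,\\
{\cal D}[\vec N]&=\sum_\pm\int\Big[P^a_\pm\cdot{\cal L}_{\vec N}A^\pm_a+\frac i2\big(\psi^\dagger_\pm{\cal L}_{\vec N}\psi_\pm-({\cal L}_{\vec N}\psi_\pm)^\dagger\psi_\pm\big)\Big],\\
{\cal H}&=\frac{\sqrt q}{2\kappa}\left(k_{ab}k^{ab}-k^2\right)
+\sum_\pm\Big[\frac{2\kappa\gamma}{\sqrt{q^\pm}}\,P^a_\pm\cdot T^\pm_a[\psi_\pm]-\frac{\sqrt{q^\pm}}{4\kappa}\,{\cal R}(q^\pm)\Big]\nonumber\\
&\quad+\sqrt q\;{\cal U}\big(q^{-1/4}\psi_+,\,q^{-1/4}u\psi_-\big).\label{F4}
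\end{align}

The reduction of section \ref{Reduction} goes through as before. Setting $u=1$ replaces $\psi_-$ by $u\psi_-$. The equation ${\cal G}_-=0$ acquires a spin source but still determines the antisymmetric part of $\Delta$, and $C$ does not act on the fermions. The reduced variables are (\ref{Rho}) together with $(\psi_+,u\psi_-)$. Since $2\kappa\gamma P_\pm/\sqrt{q^\pm}=\pm V_\pm$, the constraint (\ref{F4}) reduces to ${\cal H}_0$ plus (\ref{DiracH}). The constraint ${\cal D}$ reduces to the generator of diffeomorphisms, because the reduction map commutes with them.

{\em Note:} The spin connections can be traded for $A^\pm$ and $K^\pm$ in the usual way. We have $\Gamma(E_\pm)=A^\pm\mp\gamma K^\pm$. Expanding the curvature of $A^\pm$ and using (\ref{GammaIds}) gives, in each sector,
\[
\sqrt q\,{\cal R}=(V^a\times E^b)\cdot\left(\gamma^2K_a\times K_b-F_{ab}(A)\right)\pm2\gamma\,\partial_a\big[(V^a\times E^b)\cdot K_b\big].
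\]

\section{The constraint algebra}\label{Algebra}

The ${\cal G}_\pm$ generate $SU(2)\times SU(2)$ transformations, under which $C$ and ${\cal H}$ are invariant. The constraint ${\cal D}$ generates Lie derivatives, and all the constraints are tensor densities. Two brackets remain.

Under the flow (\ref{Flow}), the only ingredient of ${\cal H}$ that changes is $k_{ab}$, with
\[
\delta k_{ab}=\frac{\sqrt{q^+}-\sqrt{q^-}}{2\kappa\gamma^2}\,\mu_{ab}.
\]
This vanishes when $C=0$, so $\{{\cal H}[N],C[\mu]\}\approx0$.

The flows of the Hamiltonian constraints are therefore tangent to the first class surface $C={\cal G}_\pm=0$. On that surface, the bracket of two such functions is the pull-back of the bracket of the reduced functions. The known algebra of the triad theory \cite{Tetrad,BTTIV} then gives
\[
\{{\cal H}[N],{\cal H}[N']\}={\cal D}\big[q^{ab}(N\partial_bN'-N'\partial_bN)\big]\qquad\text{when } C={\cal G}_\pm=0 .
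\]
All the constraints are thus first class.

\section{The two parities}\label{Parity}

\subsection{Invariance of the doubled formulation}

No orientation of $\Sigma$ enters (\ref{Defs}) or (\ref{F1})--(\ref{F4}). The system is therefore invariant under pull-back by every diffeomorphism, with $P_\pm$ treated as vector densities.

Next consider the exchange
\begin{equation}\label{Exchange}
(A^\pm,P_\pm,\psi_\pm,u)\longrightarrow(A^\mp,P_\mp,\psi_\mp,u^{-1}).
\end{equation}
It is a constant gauge transformation of $(SU(2)\times SU(2))\rtimes\mathbb{Z}_2$. This group is a double cover of O(4), which we call Pin(4). By (\ref{Defs}), the exchange sends $E_\pm\to-E_\mp$ and $K^\pm\to-K^\mp$. It therefore swaps $q^+$ with $q^-$ and $k^+$ with $k^-$. Rotation invariance and symmetry of ${\cal U}$ give
\[
{\cal U}(\psi_-,u^{-1}\psi_+)={\cal U}(u\psi_-,\psi_+)={\cal U}(\psi_+,u\psi_-).
\]
So $\theta$, ${\cal D}$ and ${\cal H}$ are invariant, the ${\cal G}_\pm$ are swapped, and $C$ changes sign. At $u=1$ the exchange sends $(E,K,\psi_\pm)$ to $(-E,-K,\psi_\mp)$, which is Lorentz parity.

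\medskip\noindent{\bf Result 1.} {\em For every real $\gamma\neq0$, equations (\ref{F1})--(\ref{F4}) define a first class formulation of Einstein-Cartan-Dirac theory with gauge group Pin(4) and six additional constraints. Orientation reversal and Lorentz parity both act geometrically. Each preserves the symplectic structure and the constraint surface at fixed $\gamma$.}

\subsection{The smallest gauge group}\label{Smallest}

We now consider a general connection formulation. Its gauge group $G$ is any Lie group with countably many components, and $\g$ is its Lie algebra. Discrete internal transformations that act geometrically are counted as part of $G$. The bosonic fields are $z=(A,P,\phi)$. Here $A$ is a connection, its momentum $P$ is a $\g^*$-valued vector density, and $\phi$ is a finite multiplet of scalar or pseudoscalar densities in any representation of $G$. The constraints are arbitrary. We set the fermions to zero and take $\Sigma=\mathbb{R}^3$.

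We assume two properties.
\begin{itemize}
\item[(a)] The spatial metric is a gauge invariant function $q[z]$ of the admissible configurations, and $q[f^*z]=f^*q[z]$ for compactly supported diffeomorphisms $f$.
\item[(b)] There is a smooth admissible configuration $z_0$ such that $f^*z_0$ is gauge equivalent to $z_0$ for every Euclidean motion $f$, including reflections.
\end{itemize}
The map $z\mapsto q[z]$ need not be local or continuous.

Property (b) is where the two parities enter. The flat data $e^i_a=\delta^i_a$, $K=0$ are fixed by each Euclidean motion combined with an internal O(3) rotation. Hence (b) holds for any variables, defined as functions of the triad data, on which diffeomorphisms and internal O(3) rotations all act geometrically. It also holds whenever the gauge classes of $z$ correspond one to one with ADM data, compatibly with all diffeomorphisms. In the doubled formulation we may take $A^\pm=0$ and $P^a_{\pm i}=\pm\delta^a_i/2\kappa\gamma$.

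The first step follows the standard treatment of invariant connections \cite{Wang}. Put $z_0$ in the radial gauge $x^aA_a=0$. Every $O\in O(3)$ preserves this gauge, so the gauge transformation that compensates $O$ is constant. The stabilizer $I_0\subset O(3)\times G$ of $z_0$ is thus a closed subgroup which projects onto $O(3)$. Its Lie algebra projects onto $\so(3)$, and its radical projects to zero.

Choose a Levi subalgebra of this Lie algebra. It has a unique ideal complementary to the kernel of the projection. That ideal has the form
\[
\mathfrak{s}=\{(J,\lambda(J)):J\in\so(3)\}
\]
for a homomorphism $\lambda:\so(3)\to\g$. Choose also an element $(-1,p)\in I_0$. By Malcev's theorem, any two Levi subalgebras are conjugate under the group generated by the radical \cite{Jacobson}. That group lies in $\{1\}\times G$, so we can adjust $p$ until $(-1,p)$ normalizes the Levi subalgebra. It then normalizes $\mathfrak{s}$. Since $-1$ is central in $O(3)$, we obtain
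\begin{equation}\label{pfix}
\Ad_p\,\lambda(J)=\lambda(J).
\end{equation}
Through $\lambda$, the algebra $\g$ is a representation of $\so(3)$. Any $\g$- or $\g^*$-valued tensor built covariantly from $z_0$ is, at the origin, an intertwiner of rotations. The element $p$ multiplies it by its sign under $x\to-x$.

Suppose now that $\g/\lambda(\so(3))$ has no component of spin 1 or 2. Then $\g$ has no spin 2 part, and its spin 1 part is $\lambda(\so(3))$. By (\ref{pfix}), $p$ acts as $+1$ on the spin 1 parts of $\g$ and $\g^*$. We show that $z_0$ is then trivial.

First, $P^a(0)$ has spin 1 and is odd under $x\to-x$, so it vanishes. By translation symmetry, $P=0$ everywhere.

Second, $D_aF_{bc}(0)$ is odd and has components of spin 2, 1 and 0. The first two vanish by our supposition, and the last vanishes by the Bianchi identity. So $D_aF_{bc}=0$ everywhere, and
\[
[F_{ab},F_{cd}]=[D_a,D_b]F_{cd}=0 .
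\]
But $F(0)$ has spin 1. If it were non-zero, its components would span $\lambda(\so(3))\cong\so(3)$, which is not abelian. Hence $F=0$, and $A=0$ in the radial gauge.

Third, since $A=0$, the gauge transformation that compensates any Euclidean motion is constant. The stabilizer of $z_0$ in $E(3)\times G$ is therefore a closed subgroup which projects onto the Euclidean group $E(3)$. Its Lie algebra is completely reducible under $\mathfrak{s}$. It thus contains lifts $(v,t(v))$ of the translations $v$, where $t:\mathbb{R}^3\to\g$ is an intertwiner. The image of $t$ lies in $\lambda(\so(3))$, so conjugation by $(-1,p)$ gives the further element $(-v,t(v))$. Subtracting, we find that $(v,0)$ fixes $z_0$. Hence $\phi$ is constant.

The configuration $(0,0,\text{const})$ is fixed by every compactly supported, volume preserving diffeomorphism. By (a), all of these are isometries of $q[z_0]$. This is impossible, since an isometry which is the identity on an open set is the identity everywhere.

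So $\g/\lambda(\so(3))$ has a component of spin 1 or 2. In particular $\lambda\neq0$, and $\dim\g\geq6$. If $\dim\g=6$, then $\g$ is spanned by two triplets $J_i$ and $Y_i$, and rotation covariance gives $[Y_i,Y_j]=\epsilon_{ijk}(aJ_k+bY_k)$. Replacing $Y$ by $Y-\frac b2J$ leads to
\begin{equation}\label{gc}
[J_i,J_j]=\epsilon_{ijk}J_k,\qquad[J_i,Y_j]=\epsilon_{ijk}Y_k,\qquad[Y_i,Y_j]=c\,\epsilon_{ijk}J_k .
\end{equation}
This is $\so(4)$, $\mathfrak{iso}(3)$ or $\so(3,1)$ according as $c$ is positive, zero or negative.

Finally, we count constraints for gravity coupled only to fermions. Let $\phi$ comprise $n_\phi$ phase space fields. Let there be $n_1$ first class and $n_2$ second class independent bosonic constraints per point, besides the Gauss, diffeomorphism and Hamiltonian constraints. Two gravitational degrees of freedom require
\[
6\dim\g+n_\phi-2\dim\g-8-2n_1-n_2=4 .
\]

\medskip\noindent{\bf Result 2.} {\em Any connection formulation with properties (a) and (b) has $\dim\g\geq6$. Equality is possible only for $\so(4)$, $\so(3,1)$ and $\mathfrak{iso}(3)$. In particular, no SU(2) variables are covariant under both parities, whatever scalars or constraints are added. For gravity coupled to fermions,}
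\[
2n_1+n_2=4\dim\g+n_\phi-12\geq12 ,
\]
{\em with equality only for these three algebras and $n_\phi=0$.}
\medskip

Result 1 attains both bounds. It does so with the only one of the three algebras that belongs to a compact group.

{\em Note:} All three algebras occur for pure gravity; for $\so(3,1)$ see also \cite{BTT}. Write the connection of (\ref{gc}) as $\omega\cdot J+K\cdot Y$, with momenta $W$ and $\Pi$. The Gauss constraints are
\[
\partial_aW^a+\omega_a\times W^a+K_a\times\Pi^a\approx0,\qquad
\partial_a\Pi^a+\omega_a\times\Pi^a+c\,K_a\times W^a\approx0 .
\]
Impose the gauge invariant constraints $W^{(a}\cdot\Pi^{b)}\approx0$, and work near $W=0$ with $\Pi$ invertible. Their solutions are $W^a=\xi\times\Pi^a$. Gauge transformations along $Y$ shift $W$ by vectors of just this form, so we can set $W=0$. The second Gauss constraint then fixes the antisymmetric part of $\omega-\Gamma(\Pi)$, and the six additional constraints shift its symmetric part arbitrarily. What remains is the phase space (\ref{TriadSystem}) with $E=\kappa\Pi$. Lorentz parity is the automorphism $Y\to-Y$.

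\subsection{Mirror symmetric data}\label{Mirror}

Result 2 leaves two possibilities open. A formulation might exclude flat space from its domain. Also, with Yang-Mills matter a large gauge group is present anyway, and one might hope to avoid additional constraints by mixing the gravitational and matter connections. For local changes of variables, an index rules out both. It is a fixed point count in the spirit of Atiyah and Bott \cite{AtiyahBott}.

Consider gravity coupled to fermions and to any Yang-Mills fields, and again set the fermions to zero. Take initial data invariant, up to gauge, under a reflection $r$ in a surface. The usual slices of the Kerr solution are an example. Choose a point $o$ of the surface and normal coordinates at $o$, in which $r=\mathrm{diag}(1,1,-1)$.

Suppose these data lie in the domain of a formulation whose only bosonic fields are $(A,P)$, for some group $G$. Suppose its only constraints are the Gauss, diffeomorphism and Hamiltonian constraints, and that all diffeomorphisms act geometrically. The gauge classes of solutions of the Gauss constraint then correspond one to one with the metric and matter data. The configuration representing our data is therefore fixed by a map $\hat r$, consisting of $r$ and a gauge transformation.

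Let $\mathbb{D}$ be the ring of differential operators whose coefficients are formal power series at $o$. The linear differential expressions in $(\delta A,\delta P)$ form a free $\mathbb{D}$-module ${\cal F}_{A,P}$. Let ${\cal Z}$ be the submodule of expressions that vanish on gauge variations. Let ${\cal F}_{\cal G}\subset{\cal Z}$ be generated by the linearized Gauss constraints. It is free, since these begin with $\partial_a\delta P^a$. The linear local observables are
\[
{\cal M}:={\cal Z}/{\cal F}_{\cal G}.
\]
We call the change of variables {\em local} if its linearization identifies ${\cal M}$, with its action of $\hat r$, with the same module built from $\delta q$, $\delta k$ and the matter perturbations. This says that a gauge invariant differential expression in either set of variables is also one in the other set.

The appendix assigns a number $\iota$ to modules of this kind. It depends only on the module and the action of $\hat r$, and it has three properties:
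\begin{itemize}
\item[(i)] It is additive in exact sequences.
\item[(ii)] For the free module generated by the components of a field, it is the trace of $\hat r$ on those components at $o$.
\item[(iii)] It vanishes for a module that is finitely generated over the power series alone.
\end{itemize}

Let ${\cal F}_\Lambda$ be the free module generated by the components of a gauge parameter $\Lambda$. Evaluating expressions on gauge variations gives an exact sequence
\[
0\to{\cal Z}\to{\cal F}_{A,P}\to{\cal F}_\Lambda\to{\cal N}\to0 .
\]
In the cokernel ${\cal N}$ we have $\partial_a\Lambda=-[A_a,\Lambda]$. All derivatives of $\Lambda$ can thus be eliminated, and $\iota({\cal N})=0$ by (iii).

Let $t$ and $t'$ be the traces of $\hat r$ on the components of $\Lambda$ and of the Gauss constraint. The fields $\delta A$ and $\delta P$ carry the same internal indices as these, together with one spatial index. That index contributes the factor $\mathrm{tr}\,r=1$. Therefore
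\begin{equation}\label{Zero}
\iota({\cal M})=\iota({\cal F}_{A,P})-\iota({\cal F}_\Lambda)-\iota({\cal F}_{\cal G})=(t+t')-t-t'=0
\end{equation}
for every $G$.

In the metric variables, the Yang-Mills matter contributes zero by the same computation. Each of $\delta q_{ab}$ and $\delta k_{ab}$ has four even and two odd components, so the total is $\iota=4$. The two modules cannot be isomorphic.

\medskip\noindent{\bf Result 3.} {\em Consider gravity coupled to fermions and any Yang-Mills fields. Near any mirror symmetric initial data, there is no local formulation in terms of a connection, its momentum and fermions, subject only to the Gauss, diffeomorphism and Hamiltonian constraints, in which all diffeomorphisms act geometrically. This holds for every gauge group.}
\medskip

The doubled formulation is consistent with this count. There $\hat r$ includes the exchange, under which $C^{ab}$ is odd. So $C^{ab}$ and its gauge parameter each have trace $-2$, and subtracting them turns $0$ into $4$.

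\subsection{The SU(2) quantum theory}

The SU(2) theory does have both parities as classical canonical transformations, although one of them is not geometric. One might therefore still hope to represent that one by a unitary operator.

We use the standard kinematical Hilbert space, with or without fermions \cite{AL,QSD}. Each edge $e$ leaving a point $v$ of a graph carries angular momentum operators $J_e$. Up to positive constants, the area of a surface $S$ and the oriented volume of a region $B$ are
\begin{gather*}
\Ar(S)=\sum_{v\in S}\big|J^{\rm up}_v-J^{\rm down}_v\big|,\qquad
{\cal V}(B)=\sum_{v\in B}\sgn(Q_v)\,|Q_v|^{1/2},\\
Q_v=\sum_{e<e'<e''}\epsilon(e,e',e'')\,J_e\cdot(J_{e'}\times J_{e''}).
\end{gather*}
Here $J^{\rm up}_v$ and $J^{\rm down}_v$ sum over the edges on the two sides of $S$, and edges lying in $S$ do not contribute. The sign $\epsilon$ is the orientation of the three tangents. Without the factor $\sgn(Q_v)$, which represents the orientation of the triad \cite{GT}, ${\cal V}$ is the usual volume operator.

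Lorentz parity should fix every $\Ar(S)$ and reverse ${\cal V}$. Let $U$ be any unitary operator commuting with all the areas. Take a graph $\alpha$ made of two loops through a point $v$. Near $v$, let its four edges be straight, along the three coordinate axes and the direction $(-1,-1,-1)$.

Let ${\cal W}$ be the joint kernel of the $\Ar(S)$ with $S$ disjoint from $\alpha$. A disc crossing an edge of non-zero spin has positive area. So ${\cal W}$ is spanned by the spin networks whose edges lie in $\alpha$, with arbitrary spins and fermions. It is preserved by $U$.

The plane through any two of the four edges separates the other two, say $e$ and $e'$. On ${\cal W}$, a small disc around $v$ in this plane has squared area
\[
X_{ee'}:=(J_e-J_{e'})^2 .
\]
Thus $U$ commutes with all six of these operators. They obey the familiar relation behind the non-commutativity of areas \cite{Barbieri,ACZ},
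\[
[X_{12},X_{23}]=4\,[J_1\cdot J_2,\,J_2\cdot J_3]=-4i\,J_1\cdot(J_2\times J_3),
\]
and its permutations. Hence $Q_v$ is a linear combination of commutators of the $X$'s.

On each joint eigenspace of the four $J_e^2$, all these operators are bounded. The blocks of $U$ between such eigenspaces intertwine the $X$'s. They therefore intertwine $Q_v$ and every function of it. For a small ball $B$ around $v$, only $v$ contributes to ${\cal V}(B)$, so $U$ commutes with ${\cal V}(B)$ on ${\cal W}$.

This operator is not zero. For four spins $1/2$ and no fermions, gauge invariance gives $Q_v=4J_1\cdot(J_2\times J_3)$, with eigenvalues $\pm\sqrt3$. So $U$ cannot reverse ${\cal V}$.

With the other option of \cite{Date}, the missing symmetry is an orientation reversing diffeomorphism $f$ which preserves the sign of $\det P$. A unitary operator $U'$ representing it would send $\Ar(S)$ to $\Ar(fS)$ and ${\cal V}(B)$ to ${\cal V}(fB)$. The usual unitary $U_f$ does the same to areas, but it reverses every $\epsilon(e,e',e'')$. Then $U_f^{-1}U'$ would fix all areas and reverse ${\cal V}$, which we have just excluded.

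\medskip\noindent{\bf Result 4.} {\em On the kinematical Hilbert space of the SU(2) theory, with or without fermions, no unitary operator commutes with all areas and reverses the oriented volume. For either option of \cite{Date}, the non-geometric parity has no unitary implementation.}
\medskip

Operators that reverse $Q_v$ have been used as a parity of quantum polyhedra \cite{Barbieri,BDS}. By the argument above, a unitary one must change some area operator. In the vacuum theory, complex conjugation does fix all areas and reverse $Q_v$, but it is antiunitary.

In the doubled theory, the kinematical Hilbert space is the product of two SU(2) spaces. Diffeomorphisms and the exchange both act unitarily on it. By (\ref{Defs}), area is represented by $\Ar_++\Ar_-$ and oriented volume by ${\cal V}_+-{\cal V}_-$. The exchange fixes the first and reverses the second, as required.

\section{Concluding remarks}\label{Summary}

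The choice between two parities found in \cite{Date} is forced by the gauge group. No redefinition of the SU(2) variables removes it, and the standard loop representation does not restore the missing symmetry. It does not signal a parity violation of the classical theory, which has a connection formulation invariant under both operations for every $\gamma$. Such a formulation requires a gauge algebra of dimension at least six and at least six additional constraints. The Pin(4) formulation has exactly these numbers.

The hypotheses delimit what has been shown. Result 2 concerns formulations with a symmetric representative of flat space, whose bosonic fields other than $A$ and $P$ are scalars. Result 3 needs only one mirror symmetry, but assumes locality and no scalar fields. The quantum statements are kinematical. In particular, we have not imposed the constraints $C^{ab}$ in the quantum theory, where they are known to be anomalous at vertices \cite{BTTIV}. Whether they and the Hamiltonian constraint can be imposed in a way that preserves both parities remains open.

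\appendix
\section{}

\subsection{Conventions}

We set $\kappa=8\pi G_N$ and $\tau_i=-\frac i2\sigma_i$. The curvature is $F_{ab}=\partial_aA_b-\partial_bA_a+A_a\times A_b$. The spin connection is defined by $de^i+\epsilon_{ijk}\Gamma^j\wedge e^k=0$; its sign is opposite to that in \cite{Date}. The phases of $\psi_\pm$ are chosen so that Lorentz parity simply exchanges them. We use the standard identities
\begin{equation}\label{GammaIds}
\begin{gathered}
\Gamma(-E)=\Gamma(E),\qquad\partial_aE^a+\Gamma_a\times E^a=0,\\
(V^a\times V^b)\cdot F_{ab}(\Gamma)=-{\cal R},\qquad\int E^a\cdot\delta\Gamma_a=0 .
\end{gathered}
\end{equation}
For the last one, vary the defining equation of $\Gamma$ and wedge it with $e^i$. This gives $2\det(e)\,V^a\cdot\delta\Gamma_a\,d^3x=d(e^i\wedge\delta e^i)$.

\subsection{The index}

Filter $\mathbb{D}$ by the order of the operators. Its graded ring ${\cal S}=\mathbb{R}[[x]][\xi]$, with $\xi_a$ the symbol of $\partial_a$, is commutative and Noetherian. All modules and filtrations below are finitely generated and are preserved by $\hat r$. For such an ${\cal S}$-module $L$ put
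\[
\chi(L):=\sum_{i=0}^6(-1)^i\,\mathrm{tr}\left(\hat r\,\big|\,\mathrm{Tor}^{\cal S}_i(L,\mathbb{R})\right),\qquad\mathbb{R}={\cal S}/(x,\xi).
\]
The Tor spaces are finite dimensional. They are the homology of the Koszul complex of $L$ on the six elements $x^a,\xi_a$. By the long exact sequence, $\chi$ is additive.

A filtration $\Phi_k$ of a $\mathbb{D}$-module ${\cal M}$ is {\em good} if it is exhaustive, bounded below, compatible with that of $\mathbb{D}$, and has finitely generated graded module. Submodules and quotients inherit good filtrations. Any two good filtrations are contained in finite shifts of each other \cite{HTT}. The modules of section \ref{Mirror} are subquotients of free modules, so they have good filtrations preserved by $\hat r$. Define
\[
\iota({\cal M}):=\chi(\gr{\cal M}).
\]

Independence of the filtration follows from a standard argument \cite{HTT}. Suppose first that $\Phi_k\subset\Phi'_k\subset\Phi_{k+1}$ for all $k$. Put $L_1=\bigoplus_k\Phi'_k/\Phi_k$ and $L_2=\bigoplus_k\Phi_{k+1}/\Phi'_k$. There are exact sequences
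\[
0\to L_1\to\mathrm{gr}_\Phi{\cal M}\to L_2\to0,\qquad
0\to L_2\to\mathrm{gr}_{\Phi'}{\cal M}\to L_1\to0,
\]
so the two values of $\chi$ agree. For arbitrary $\Phi$ and $\Phi'$, consider the filtrations $\Phi^{(n)}_k=\Phi_k+\Phi'_{k+n}$. Consecutive ones are related in the way just treated. For large negative $n$ we get $\Phi$, and for large positive $n$ we get a shift of $\Phi'$. Hence $\iota$ is well defined.

Property (i) holds because the induced filtrations turn an exact sequence into an exact sequence of graded modules. For a free module only $\mathrm{Tor}_0$ is non-zero, and it is the space of components at $o$. This proves (ii).

For (iii), use the filtration concentrated in degree zero. The $\xi_a$ then act as zero on the graded module. The Koszul complex becomes the product of the complex for the $x^a$ with the exterior algebra on the $\xi_a$. The latter contributes the factor $\det(1-r)$ to $\chi$, and this vanishes because $r$ has the eigenvalue $1$.

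\end{document}
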